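# Word length in surface groups: universal constants and exact asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generate a closed hyperbolic surface group by all elements of crossing number at most $n$. Calegari proved that every element $a$ with $\operatorname{cr}(a)>0$ has stable word length $\tau_n(a)\ge C_1/(\sqrt n+C_2)$, with constants depending on the surface. We prove that, on every surface, $1/\tau_n(a)$ lies between $j$ and $j+3$, where $j=\lfloor\sqrt{n/\operatorname{cr}(a)}\rfloor$. The same holds if proper powers are excluded from the generating set. For that smaller set we also determine the reciprocal stable length of a separating simple curve up to an absolute additive constant.

## 1. Introduction

Let $S$ be a closed orientable surface of genus at least $2$, and let $G=\pi_1(S)$ act on $\mathbb H^2$. An element is *primitive* if it is nontrivial and not a proper power. For primitive $e$, the *crossing number* $\operatorname{cr}(e)$ is the number of $G$-orbits of unordered pairs of crossing translates of the axis of $e$. One sets $\operatorname{cr}(e^r)=r^2\operatorname{cr}(e)$. These numbers do not depend on the hyperbolic metric.

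Let $S_n=\{e:\operatorname{cr}(e)\le n\}$, and let $S_n'$ be the set of primitive elements of $S_n$. Write $w_n\le w_n'$ for the corresponding word lengths, and put
$$\tau_n(a)=\lim_{m\to\infty}\frac{w_n(a^m)}m,\qquad \tau_n'(a)=\lim_{m\to\infty}\frac{w_n'(a^m)}m .$$

### Previous results

Answering a question of Farb, Calegari [C1, Theorem A] proved that if $\operatorname{cr}(a)>0$, then
$$w_n(a^m)\ge \frac{C_1m}{\sqrt n+C_2}-C_3, \tag{1}$$
for unspecified constants depending on $S$. He suggested that the dependence on $S$ should be unnecessary [C1, Remark 1.5]. He also asked for the growth rate of $w_n'(a^m)$ when $\operatorname{cr}(a)=0$ [C1, Question 1.6].

Brandenbursky and Marcinkowski [BM] answered that question qualitatively, using quasimorphisms on mapping class groups. The powers of a nonseparating simple curve are bounded, and those of a separating simple curve grow linearly. Margalit and Putman [MP] gave another proof that these Cayley graphs have infinite diameter. To my knowledge, (1) has remained the best quantitative bound.

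### New results

**Theorem A.** *Let $\operatorname{cr}(a)>0$ and $m\ge1$. If $a^m=e_1\cdots e_k$ in $G$, then*
$$m\le 3(k-1)+\sum_{i=1}^k\left\lfloor\sqrt{\frac{\operatorname{cr}(e_i)}{\operatorname{cr}(a)}}\right\rfloor .$$

Factorizations into positive powers of $a$ make the sum equal to $m$. So an arbitrary factorization gains at most $3$ per multiplication over the obvious ones.

**Theorem B.** *Let $\operatorname{cr}(a)>0$, $n\ge0$ and $j=\lfloor\sqrt{n/\operatorname{cr}(a)}\rfloor$. Then*
$$w_n(a^m)\ge\frac{m+3}{j+3}\quad(m\ge1),\qquad\qquad j\le\frac1{\tau_n'(a)}\le\frac1{\tau_n(a)}\le j+3 .$$
*In particular, $\sqrt n\,\tau_n(a)$ and $\sqrt n\,\tau_n'(a)$ both converge to $\sqrt{\operatorname{cr}(a)}$ as $n\to\infty$.*

Thus (1) holds on every surface with $(C_1,C_2,C_3)=(1,3,0)$, which confirms Calegari's suggestion. The value $C_1=1$ is optimal, as any curve with one crossing shows. Theorem B also gives the exact asymptotic dependence on $a$, which is absent from (1).

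**Theorem C.** *Let $y$ be represented by an essential separating simple closed curve. For $n\ge0$ and $m\ge1$,*
$$\frac{m+3}{\max(n,1)+3}\le w_n'(y^m)\le\left\lceil\frac m{n+1}\right\rceil+2 .$$
*In particular, $n+1\le 1/\tau_n'(y)\le n+3$ for $n\ge1$.*

Together with the nonseparating case of [BM], this gives the asymptotics of $\tau_n'$ for every primitive element, and hence for every element.

| primitive element $a$ | $\tau_n'(a)$ as $n\to\infty$ |
|---|---|
| simple, nonseparating | $0$ |
| simple, separating | $\sim 1/n$ |
| not simple | $\sim\sqrt{\operatorname{cr}(a)/n}$ |

I do not determine the optimal additive constant in Theorem B. Section 5 shows that it is at least $1$, on every surface and for every value of $j$.

### Methods and credit

The principle that $p$ copies of a non-simple curve force about $p^2$ crossings is Calegari's, and counting copies of a segment goes back to Brooks [Br]. Section 2 makes this principle lossless by counting in an $\mathbb R$-tree on which $G$ acts freely. Section 3 uses an Euler characteristic argument in the spirit of Klyachko's car-motion lemma [K] and of the spectral gap proofs of Duncan–Howie [DH] and Chen [Ch]. Section 4 constructs an explicit quasimorphism from an elementary analogue of Behrstock's inequality [Be].

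We use the standard fact that homogenizing a quasimorphism at most doubles its defect [C2, Chapter 2].

## 2. Counting crossings in a tree

Lift the stable measured geodesic lamination of a pseudo-Anosov map of $S$ to $\mathbb H^2$. Let $T$ be the dual $\mathbb R$-tree and $\pi:\mathbb H^2\to T$ the equivariant projection. We use the following standard properties; see [MS].

- **(T1)** $G$ acts freely on $T$ by isometries.
- **(T2)** All but countably many fibres of $\pi$ are single leaves.
- **(T3)** $\pi$ maps each geodesic segment $[p,q]$ weakly monotonically onto $[\pi p,\pi q]$. It maps the hyperbolic axis of $g\neq1$ onto the axis $A_g$ of $g$ in $T$.

Axes are oriented in the direction of translation.

In Sections 2 and 3, unless stated otherwise, $a$ is primitive, $c=\operatorname{cr}(a)>0$, and $\ell$ is the hyperbolic axis of $a$. Scale $T$ so that $a$ has translation length $1$. Parametrize $A=A_a$ by an isometry $\alpha:\mathbb R\to A$ with $a\alpha(t)=\alpha(t+1)$.

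**Lemma 2.1.**

1. *If $g\alpha(s)=\alpha(t)$ and $t-s\in\mathbb Z$, then $g=a^{t-s}$.*
2. *If $A\cap gA$ contains a segment of length $1$, then $g\in\langle a\rangle$.*

*Proof.* Part 1 follows from (T1). For part 2, write the segment as $[p,ap]$. One of $ga^{\pm1}g^{-1}$ also sends $p$ to $ap$, so it equals $a$ by (T1). Hence $g$ preserves $\ell$, whose stabilizer is $\langle a\rangle$. ∎

**Lemma 2.2.** *Let $\ell_1,\ell_2$ be crossing hyperbolic axes such that $\sigma=\pi\ell_1\cap\pi\ell_2$ is compact. For $s=1,2$, let $I_s\subset\pi\ell_s$ be a segment containing $\sigma$ in its interior. If $\lambda_1,\lambda_2$ are hyperbolic axes with $I_s\subset\pi\lambda_s$, then $\lambda_1$ crosses $\lambda_2$, and $\pi\lambda_1\cap\pi\lambda_2=\sigma$.*

*Proof.* The set $\sigma$ is a nonempty segment, possibly a point. The components of $I_1\setminus\sigma$ and $I_2\setminus\sigma$ are four disjoint arcs issuing from $\sigma$. They therefore lie in four different components of $T\setminus\sigma$. This gives $\pi\lambda_1\cap\pi\lambda_2=\sigma$.

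In each of the four arcs choose a point whose fibre is a single leaf $\mu$. The set $\pi^{-1}(\sigma)$ is convex by (T3) and misses $\mu$. Let $H_\mu$ be the open half-plane bounded by $\mu$ that does not contain it. By (T3), $\pi(H_\mu)$ lies in the same component of $T\setminus\sigma$ as $\pi(\mu)$. So the four half-planes are disjoint.

Both $\ell_s$ and $\lambda_s$ meet $\pi^{-1}(\sigma)$ and the two leaves chosen over $I_s$. Each therefore has one end in each of the two corresponding half-planes. Since the endpoints of $\ell_1,\ell_2$ are linked, so are those of $\lambda_1,\lambda_2$. ∎

For $x\in\mathbb R$, let $W_x=\alpha([x,x+1])$. A *copy* of an oriented segment in an oriented line or segment is a $G$-translate contained in it with matching orientation. For $e\ne1$, let $N_x(e)$ be the number of $\langle e\rangle$-orbits of copies of $W_x$ in $A_e$. It depends only on $x$ modulo $1$ and on the conjugacy class of $e$. We allow the value $\infty$, with $0\cdot\infty=0$.

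**Proposition 2.3.** *For every $e\ne1$ and every finite set $E\subset\mathbb R/\mathbb Z$, there is $x\notin E$ with*
$$N_x(e)\le\left\lfloor\sqrt{\operatorname{cr}(e)/c}\right\rfloor .$$

*Proof.* It suffices to find $x\notin E$ with $cN_x(e)^2\le\operatorname{cr}(e)$. Since $N_x(e^r)=rN_x(e)$ for $r\ge1$, we may assume that $e$ is primitive. Let $\lambda$ be its hyperbolic axis. The stabilizer of $\lambda$ is $\langle e\rangle$. So $N_x(e)$ is also the number of translates of $\lambda$ whose projections contain a given translate of $W_x$ with matching orientation.

Let $\{\ell,h_p\ell\}$, for $1\le p\le c$, represent the crossings of $a$. By Lemma 2.1, the segment $\sigma_p=A\cap h_pA$ has length $|\sigma_p|<1$. Choose $\varepsilon>0$ with $\varepsilon+|\sigma_p|<1$ for all $p$.

Let $W_{x_p}\subset A$ and $h_pW_{x_p'}\subset h_pA$ be the unit segments that begin at distance $\varepsilon$ before $\sigma_p$ on their respective oriented lines. Both contain $\sigma_p$ in their interiors. We can choose $\varepsilon$ so that all $x_p,x_p'$ avoid $E$. We claim that
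$$\operatorname{cr}(e)\ge\sum_{p=1}^c N_{x_p}(e)\,N_{x_p'}(e). \tag{2}$$

The right side counts triples $(p,\lambda_1,\lambda_2)$, where $\lambda_1,\lambda_2$ are translates of $\lambda$ whose projections contain $W_{x_p}$ and $h_pW_{x_p'}$ respectively, with matching orientations. By Lemma 2.2, $\lambda_1$ and $\lambda_2$ cross, and their projections intersect exactly in $\sigma_p$.

The pair $\{\lambda_1,\lambda_2\}$ determines $\{\ell,h_p\ell\}$ by a $G$-equivariant rule. On each $\pi\lambda_s$, take the unit segment beginning at distance $\varepsilon$ before $\pi\lambda_1\cap\pi\lambda_2$. Then take the translate of $\ell$ whose projection contains that segment, which is unique by Lemma 2.1.

Suppose $g$ carries the unordered pair of one triple to that of another, with indices $p$ and $q$. Then $g\{\ell,h_p\ell\}=\{\ell,h_q\ell\}$, so $p=q$. Now $g$ fixes the point $\ell\cap h_p\ell$, so $g=1$. The triples then coincide, because $\lambda_1$ is the member of the pair that the rule associates with $\ell$. This proves (2).

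Take for $x$ the one among the $x_p,x_p'$ that minimizes $N_x(e)$. ∎

Proposition 2.3 already yields a quasimorphism that proves Theorem A for primitive $a$ with $6$ in place of $3$. We record it, although it is not used later.

**Corollary 2.4.** *There is a homogeneous quasimorphism $\phi_a$ of defect at most $6$ with $\phi_a(a)=1$ and $|\phi_a(e)|\le\lfloor\sqrt{\operatorname{cr}(e)/c}\rfloor$ for all $e\in G$.*

*Proof.* Let $W=\alpha([0,2])$. For $p,q\in T$, let $H(p,q)$ be the number of copies of $W$ in $[p,q]$ minus the number in $[q,p]$. These numbers are finite, since by Lemma 2.1 distinct copies begin at least $1$ apart.

In $H(p,q)+H(q,r)+H(r,p)$, all copies cancel except those with the centre of the tripod in their interior. Such a copy contains the initial unit segment of one of the three legs. By Lemma 2.1, each leg accounts for at most one such copy. So the sum has absolute value at most $3$.

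Let $\phi_a$ be the homogenization of $g\mapsto H(p,gp)$, which is independent of $p$. Taking $p\in A_e$ gives $\phi_a(e)=N(e)-N(e^{-1})$, where $N(e)$ counts $\langle e\rangle$-orbits of copies of $W$ in $A_e$. Since $N\le N_x$ for every $x$, Proposition 2.3 gives the bound. Lemma 2.1 gives $\phi_a(a)=1$. ∎

## 3. Proof of Theorem A

We prove a version that allows surfaces of any genus.

**Theorem 3.1.** *Let $\Sigma$ be a compact connected oriented surface with a map to $S$. Suppose its oriented boundary components represent*
$$a^{m_1},\dots,a^{m_r},\ e_1^{-1},\dots,e_k^{-1},$$
*where $r\ge1$, all $m_s\ge1$ and all $e_i\neq1$. Put $m=\sum m_s$. Then*
$$m\le-3\chi(\Sigma)+\sum_{i=1}^k\left\lfloor\sqrt{\operatorname{cr}(e_i)/c}\right\rfloor .$$

*Proof.* Write $\partial_a$ for the union of the first $r$ boundary components, and $\partial_i$ for the component representing $e_i^{-1}$.

**Step 1: strips.** Triangulate $\Sigma$. Map the 1-skeleton of its universal cover equivariantly to $T$, sending each edge linearly onto a segment or to a point. Choose the images of the boundary vertices so that each boundary line maps homeomorphically onto the corresponding axis. Give each edge the length of its image. Then $\partial_a$ has length $m$.

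The boundary of each lifted triangle maps onto a possibly degenerate tripod. Whenever two distinct interior points of its sides have the same image, other than the centre of the tripod, join them by a straight segment. These segments descend to $\Sigma$, where they concatenate into disjoint embedded *leaves*. Each lifted leaf corresponds to a single point of $T$.

Call a point *singular* if it is a vertex, or if it lies on an edge of positive length and maps to the centre of the tripod of an adjacent triangle. There are finitely many singular points. The *division points* are the singular points on $\partial\Sigma$, together with the endpoints on $\partial\Sigma$ of leaves containing a singular point. They form a finite set, which divides $\partial\Sigma$ into open intervals.

The leaves issuing from one such interval $I$ run in parallel, crossing successive edges in intervals of length $|I|$. These paths pass through any given point at most twice, and the edges have finite total length. So they return to $\partial\Sigma$ after finitely many steps.

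Their terminal points are not division points. By the same argument in reverse, they fill exactly one of the open intervals, say $I'$. The resulting isometry $I\to I'$ reverses the boundary orientation and has no fixed point, so $I'\ne I$. We call this family of leaves a *strip*. The strips pair off all the intervals.

We will twice cut $\Sigma$ along finitely many leaves from strips. For each resulting piece $R$, let $d(R)$ be its number of leaf sides, and put $\kappa(R)=d(R)/2-\chi(R)$. Then
$$\sum_R\kappa(R)=-\chi(\Sigma). \tag{3}$$
Every disc piece has $d\ge2$. Indeed, $\Sigma$ is not a disc. A disc with $d=1$ would give a lifted leaf joining two points of one boundary line, which is impossible because that line embeds in $T$. In particular, $\kappa(R)\ge0$ for all pieces.

**Step 2: phases.** Define $\theta:\partial_a\to\mathbb R/\mathbb Z$ as follows. If a boundary line over $\partial_a$ maps onto $gA$, the point that maps to $g\alpha(t)$ has phase $\theta=t$. This is well defined and increases at unit speed.

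By Proposition 2.3, we can choose $x_i\in\mathbb R/\mathbb Z$, different from the phases of all division points of $\partial_a$, such that
$$N_{x_i}(e_i)\le\left\lfloor\sqrt{\operatorname{cr}(e_i)/c}\right\rfloor. \tag{4}$$
Extend $\theta$ to $\partial_i$ as the constant $x_i$.

Call a leaf *marked* if, for some $i$, it joins $\partial_i$ to a point of $\partial_a$ of phase $x_i$. Marked leaves lie in strips, and their number $M$ is finite.

**Step 3: $m\le M-\chi(\Sigma)$.** Define an odd function $\psi$ on $\mathbb R/\mathbb Z$ by $\psi(0)=0$ and $\psi(t)=t-\frac12$ for $0<t<1$. If $t_1+\dots+t_d=0$ in $\mathbb R/\mathbb Z$, then
$$\sum_s\psi(t_s)\le\max(0,\,d/2-1). \tag{5}$$
Indeed, if exactly $d'>0$ of the terms are nonzero, their representatives in $(0,1)$ sum to an integer that is at most $d'-1$.

Consider a strip joining $I=(p,q)$ to $I'=(p',q')$, both written in the boundary orientation. As $u$ runs from $p$ to $q$, its partner $u'$ runs from $q'$ to $p'$. Put $\delta(u)=\theta(u)-\theta(u')$. A real lift of $\delta$ increases by the total length $\Delta$ of $(I\cup I')\cap\partial_a$. Let $Z$ be the number of marked leaves in the strip. We claim that
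$$\Delta=Z+\psi\big(\theta(q)-\theta(p')\big)+\psi\big(\theta(q')-\theta(p)\big). \tag{6}$$
The last two terms sum to $\psi(\delta(q))-\psi(\delta(p))$. There are three cases.

- *Neither interval lies in $\partial_a$.* Then $\delta$ is constant and $\Delta=Z=0$.
- *Exactly one lies in $\partial_a$.* Then $\delta$ is nonzero at the endpoints and passes through $0$ exactly at the marked leaves. At each passage, $\psi\circ\delta$ jumps by $-1$.
- *Both lie in $\partial_a$.* Then $Z=0$, and we must show that $\delta$ never vanishes on $[p,q]$. Lifting the strip gives an identity $g\alpha(s+t)=g'\alpha(s'-t)$ for $0\le t\le|I|$. If $\delta$ vanished, Lemma 2.1(1) would give $g^{-1}g'\in\langle a\rangle$. This is impossible, because the identity shows that $gA$ and $g'A$ traverse a nondegenerate segment in opposite directions.

This proves (6).

Now cut $\Sigma$ along the middle leaf of every strip. Each boundary circle of a piece alternates between leaf sides and arcs of $\partial\Sigma$, and each of those arcs contains exactly one division point. The two sides of the middle leaf above lead from the arc containing $p'$ to the arc containing $q$, and from the arc containing $p$ to the arc containing $q'$. Assign the two $\psi$-terms of (6) to these two sides.

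Around each boundary circle, the arguments of the assigned terms sum to zero. By (5), the terms assigned to a piece $R$ sum to at most $d(R)/2-1$ if $R$ is a disc, and to at most $d(R)/2$ otherwise. In both cases the sum is at most $\kappa(R)$. Summing (6) over all strips and using (3) gives $m\le M-\chi(\Sigma)$.

**Step 4: $M\le\sum_iN_{x_i}(e_i)-2\chi(\Sigma)$.** This time, cut $\Sigma$ along the marked leaves only. Each of them has exactly one end on $\partial_a$, so every disc piece has even $d$. Call a disc with $d=2$ a *rectangle*. Every other piece satisfies $d(R)/2\le2\kappa(R)$. By (3),
$$M=\sum_R d(R)/2\le\#\{\text{rectangles}\}-2\chi(\Sigma).$$

A rectangle has one side on $\partial_a$ and the opposite side on some $\partial_i$. Both ends of the first side have phase $x_i$, so its length is a positive integer. After lifting the rectangle, these two sides map to segments of $T$ with the same endpoints, hence to the same segment. The boundary orientations traverse this segment in opposite directions.

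Since $\partial_i$ represents $e_i^{-1}$, the second side therefore contains a copy of $W_{x_i}$ in the axis of a conjugate of $e_i$. Different rectangles have sides with disjoint interiors on $\partial_i\cong A_{e_i}/\langle e_i\rangle$, so they give different orbits of copies. Thus there are at most $\sum_iN_{x_i}(e_i)$ rectangles.

Steps 3 and 4, together with (4), prove the theorem. ∎

*Proof of Theorem A.* Deleting trivial factors only strengthens the inequality, so assume that all $e_i\ne1$. The relation $a^m=e_1\cdots e_k$ gives a map to $S$ from a sphere with $k+1$ holes. For primitive $a$, apply Theorem 3.1 with $\chi=1-k$.

In general, write $a=a_0^r$ with $a_0$ primitive and $r\ge1$. Put $t_i=\sqrt{\operatorname{cr}(e_i)/\operatorname{cr}(a)}$. The primitive case and the inequality $\lfloor rt\rfloor\le r\lfloor t\rfloor+r-1$ give
$$r\Big(m-\sum_i\lfloor t_i\rfloor\Big)\le3(k-1)+k(r-1)<r\big(3(k-1)+1\big).$$
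Divide by $r$ and use integrality. ∎

Taking all $e_i\in S_n$ gives $m\le3(k-1)+kj$. This proves the lower bounds on $w_n$ and $\tau_n$ in Theorem B.

## 4. Separating simple curves

Let $y$ be as in Theorem C, and let $\gamma$ be its closed geodesic.

**Theorem 4.1.** *There is a homogeneous quasimorphism $\phi$ on $G$ of defect at most $3$ such that $\phi(y)=1$, and $|\phi(e)|\le\operatorname{cr}(e)$ for every primitive $e$ not conjugate to $y^{\pm1}$.*

If $y^m$ is a product of $k$ elements of $S_n'$, this gives $m\le3(k-1)+k\max(n,1)$. That is the lower bound in Theorem C. The rest of this section proves Theorem 4.1.

### Combs

Choose a geodesic pair of pants adjacent to $\gamma$ on each side. Each contains a simple geodesic ray that leaves $\gamma$ perpendicularly and spirals onto another boundary curve; see [Mi, §3]. Change the metric by a twist along $\gamma$ so that the two rays start at the same point. Their union is a simple complete geodesic $\rho$ that meets $\gamma$ exactly once, perpendicularly.

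In this section a *line* is a lift of $\gamma$, with the orientation given by $y$. The *teeth* of a line $Y$ are the lifts of $\rho$ that meet it. The *comb* $C_Y$ is the union of $Y$ and its teeth. Distinct combs are disjoint.

The teeth of $Y$ cut the plane into bands indexed by $\mathbb Z$, and $Y$ cuts each band into two *sectors*. These sectors are the components of $\mathbb H^2\setminus C_Y$. A point is *generic* if it lies on no comb.

**Lemma 4.2.** *Given three generic points, at most one comb has them in three different sectors.*

*Proof.* Suppose $C_Y$ does. Any other comb $C_{Y'}$ lies in one sector $U$ of $C_Y$. The set $\mathbb H^2\setminus U$ is connected, misses $C_{Y'}$, and contains at least two of the points. ∎

For generic $p,q$, let $L_Y(p,q)$ be the signed number of teeth of $Y$ crossed by $[p,q]$. It is antisymmetric, and $L_Y(p,q)+L_Y(q,r)=L_Y(p,r)$.

For $t\in\mathbb Z$, put $F(t)=t-\operatorname{sgn}t$. If $d$ integers $t_s$ sum to zero, then
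$$\Big|\sum_sF(t_s)\Big|=\Big|\sum_s\operatorname{sgn}t_s\Big|\le\max(0,d-2). \tag{7}$$

A *region* is a component of the complement of all lines. The regions are the vertices of a tree whose edges are the lines. For a region $Q$, define
$$\Phi_Q(p,q)=F\Bigg(\sum_{\substack{Y\subset\partial Q\\ Y\cap[p,q]\ne\emptyset}}L_Y(p,q)\Bigg)+\sum_{\substack{Y\subset\partial Q\\ Y\cap[p,q]=\emptyset}}F\big(L_Y(p,q)\big),$$
and put $\Phi=\sum_Q\Phi_Q$. We call the first term the *grouped term*. The grouping lets the twisting on entering a region cancel the twisting on leaving it.

Only finitely many terms are nonzero. Indeed, if $|L_Y(p,q)|\ge2$, the orthogonal projection of $[p,q]$ to $Y$ is at least as long as $\gamma$. This forces $Y$ to pass within a uniformly bounded distance of $[p,q]$. The function $\Phi$ is antisymmetric and $G$-invariant.

### The defect

**Lemma 4.3.** *For generic points, $|\Phi(p_1,p_2)+\Phi(p_2,p_3)+\Phi(p_3,p_1)|\le3$.*

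*Proof.* Call a line *special* if its comb has the three points in different sectors. By Lemma 4.2 there is at most one special line. Let $R$ be the median, in the tree of regions, of the regions containing the three points. Fix a region $Q$ and consider the sum of $\Phi_Q$ over the three sides of the triangle.

A line $Y\subset\partial Q$ crossed by no side contributes three terms whose arguments sum to zero. If $Y$ is not special, one argument vanishes and the contribution is $0$. If $Y$ is special, the contribution has absolute value at most $1$ by (7).

Every other line $Y\subset\partial Q$ is crossed by exactly two sides. On the third side it contributes an individual term. The endpoints of that side lie on the same side of $Y$, so the argument of this term is zero unless $Y$ is special.

These crossed lines therefore contribute the three grouped terms, plus one more term if one of them is special. The arguments of these terms sum to zero. If $Q\ne R$, all crossed lines in $\partial Q$ belong to a single leg of the tripod in the tree of regions, so one grouped term has argument zero.

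By (7), the total contribution of $Q$ has absolute value at most
$$\mathbf 1[Q=R]+\mathbf 1[\partial Q\text{ contains a special line}].$$
A line bounds exactly two regions, so these bounds sum to at most $3$. ∎

For a generic point $o$, define
$$\phi(g)=\frac12\lim_{r\to\infty}\frac{\Phi(o,g^ro)}r.$$
By Lemma 4.3, this is independent of $o$ and is a homogeneous quasimorphism of defect at most $3$.

### The value on $y$

Let $Y_0$ be the axis of $y$, and take $o$ in an adjacent region. The segment $[o,y^ro]$ crosses no line, so
$$\Phi(o,y^ro)=2\sum_YF\big(L_Y(o,y^ro)\big).$$
For $r\ge1$, the line $Y_0$ contributes $2(r-1)$.

Any other comb $C_Y$ lies in a sector $U$ of $C_{Y_0}$, and $L_Y$ vanishes on pairs of points outside $U$. So $L_Y(o,y^ro)$ equals $L_Y(o,yo)$ if $o\in U$, equals $L_Y(y^{r-1}o,y^ro)$ if $y^ro\in U$, and vanishes otherwise. By equivariance, the total contribution of these lines is independent of $r$. Hence $\phi(y)=1$.

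### The values on other primitive elements

Let $e$ be primitive and not conjugate to $y^{\pm1}$, with axis $\lambda$. Distinct axes of elements of $G$ share no endpoint. So $\lambda$ crosses finitely many teeth of each line $Y$. Let $L_Y(\lambda)$ be their signed number.

Since $\gamma$ separates, one period of $\lambda$ crosses an even number of lines $Y_1,\dots,Y_{2r}$, possibly none, and it crosses them in alternating directions. If $r>0$, put $Y_{2r+1}=eY_1$. Let $\mathcal U$ be a set of representatives of the $\langle e\rangle$-orbits of lines not crossed by $\lambda$. Then
$$\phi(e)=\sum_{Y\in\mathcal U}F\big(L_Y(\lambda)\big)+\frac12\sum_{s=1}^{2r}F\big(L_{Y_s}(\lambda)+L_{Y_{s+1}}(\lambda)\big). \tag{8}$$

To see this, take $o\in\lambda$. A subsegment of $\lambda$ crosses at most $|L_Y(\lambda)|$ teeth of $Y$. So only lines that cross $\lambda$ or have $|L_Y(\lambda)|\ge2$ can contribute. These lie within bounded distance of $\lambda$ and form finitely many $\langle e\rangle$-orbits. Each orbit of terms therefore occurs $N+O(1)$ times in $\Phi(o,e^No)$, and the remaining terms near the two ends have bounded sum.

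The right side of (8) is the average of two sums. In each, we drop the factor $\frac12$ and keep only the odd, or only the even, indices $s$. We show that each sum has absolute value at most $\operatorname{cr}(e)$. Fix one of them, and note that it uses each $\langle e\rangle$-orbit of lines once.

Say that a crossing pair of translates of $\lambda$ is *centred at $Y$* if its four ends eventually lie in four different sectors of $C_Y$. By Lemma 4.2, applied to generic points far out on three of the ends, a pair is centred at no more than one line. So two pairs centred at $Y_0$ are $G$-equivalent only if they are $\langle y\rangle$-equivalent. Hence there are at most $\operatorname{cr}(e)$ orbits of such pairs under $\langle y\rangle$.

A line $gY_0$ determines the translate $g^{-1}\lambda$ up to $\langle y\rangle$. Different $\langle e\rangle$-orbits of lines determine different $\langle y\rangle$-orbits of translates. We now consider the two kinds of term, indexing sectors by the bands of $Y_0$.

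- *A term $F(L)$ from $\mathcal U$.* The corresponding translate $\lambda_1$ has both ends on one side of $Y_0$, in bands whose indices differ by $L$. For $0<t<|L|$, the lines $\lambda_1$ and $y^t\lambda_1$ have interleaved ends in four different sectors. This gives $|F(L)|$ orbits of pairs centred at $Y_0$.
- *A term $F(L+L')$ from consecutive crossed lines.* The corresponding translates $\lambda_1,\lambda_2$ cross $Y_0$ in opposite directions. Normalize them so that, on the side where $\lambda_1$ begins, both have their ends in band $0$. On the other side, their ends lie in bands $L$ and $-L'$. For each integer $t$ strictly between $0$ and $L+L'$, the pair $\{\lambda_1,y^t\lambda_2\}$ crosses and is centred at $Y_0$. This gives $|F(L+L')|$ orbits.

Different terms use different orbits of translates, so all these orbits of pairs are distinct. The absolute values of the terms therefore sum to at most $\operatorname{cr}(e)$. This proves Theorem 4.1. ∎

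## 5. Upper bounds and sharpness

We use two standard facts. First, a loop in general position representing $e$ has at least $\operatorname{cr}(e)$ double points. For primitive $e$, a small perturbation of the geodesic attains this number. Second, in any group,
$$(g_1z)(g_2z)\cdots(g_Nz)=g_1\,(zg_2z^{-1})\cdots(z^{N-1}g_Nz^{1-N})\;z^N. \tag{9}$$

### Completion of Theorem B

It remains to show that $\tau_n'(a)\le1/j$ when $j\ge1$. Since $\tau_n'(a_0^r)=r\tau_n'(a_0)$ and $\lfloor rt\rfloor\ge r\lfloor t\rfloor$ for $r\ge1$, we may assume that $a$ is primitive. If $j=1$, then $a\in S_n'$ and we are done. So let $j\ge2$.

Take a perturbed geodesic for $a$ with $c=\operatorname{cr}(a)$ double points, and base it at one of them. Starting along the two branches gives two distinct conjugate elements, $a$ and $b=gag^{-1}$.

Take $j$ parallel copies of this curve. They have $j^2c$ double points. Near the base point, the first branch of the first copy crosses the second branches of the other $j-1$ copies. Smooth these $j-1$ crossings compatibly with orientation. The result is a single loop representing $e=b^{j-1}a$. Hence $\operatorname{cr}(e)\le j^2c\le n$.

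To see that $e$ is primitive, we use the theorem of Baumslag and Steinberg [BS], in the following form:

> Let $w(x_1,x_2)$ be neither a proper power nor a member of a basis of the free group on $x_1,x_2$. If $w(g_1,g_2)=h^r$ in a free group, with $r\ge2$, then $\langle g_1,g_2,h\rangle$ is cyclic.

The word $w=x_2x_1^{j-1}x_2^{-1}x_1$ satisfies the hypothesis. Its exponent sums are $(j,0)$, and it is cyclically reduced with only one positive occurrence of $x_2$. A subgroup of $G$ with three generators has infinite index, and so is free. If $e=w(a,g)$ were a proper power, then $a$ and $g$ would commute, contradicting $a\neq b$. Thus $e\in S_n'$.

Apply (9) with $g_i=e$ and $z=a^{-1}$, and put $K=(j-1)N$. It follows that $b^Ka^N$ is a product of $N$ conjugates of $e$. Also
$$b^Ka^N=g\,(a^Kg^{-1}a^{-K})\,a^{jN}.$$
Therefore $w_n'(a^{jN})\le N+2w_n'(g)$, and $\tau_n'(a)\le1/j$. ∎

### Curves in a pair of pants

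Consider an essential embedded pair of pants with fundamental group $\langle u,v\rangle$ and boundary curves $u$, $v$ and $u^{-1}v$. Then $uv$ is a figure eight, with crossing number $1$. For $s\ge0$,
$$\operatorname{cr}(v^su)\le s,\qquad \operatorname{cr}\big((uv)^su\big)\le s^2+s. \tag{10}$$
To see this, start with $s$ parallel copies of $v$, or of $uv$, and one disjoint copy of $u$. Join the $s+1$ components by inserting $s$ crossings between adjacent strands with the same orientation.

### Completion of Theorem C

Choose the pair of pants with $v=y$ and $u$ nonseparating. Then $z=u^{-1}y$ is also simple and nonseparating. For $0\le s\le n$, the element $y^su$ has primitive homology class, so it lies in $S_n'$ by (10). Moreover, $y^{s+1}=(y^su)z$.

By (9), $y^m$ is therefore a product of $N=\lceil m/(n+1)\rceil$ elements of $S_n'$ and the element $z^N$. Let $t$ be a simple loop crossing $z$ once, at the base point. Then $z^Nt$ is the image of $t$ under a power of a Dehn twist, so it is simple. Hence $z^N=(z^Nt)t^{-1}$ has length at most $2$, and $w_n'(y^m)\le N+2$. ∎

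### The additive constant in Theorem B is at least 1

Fix $j\ge0$. Let $a=uv$ be a figure eight and let $n=j^2+j$, so that $\lfloor\sqrt{n/\operatorname{cr}(a)}\rfloor=j$. We have $a^{j+1}=(a^ju)v$, and $a^ju\in S_n$ by (10). Since $v^N\in S_0$, identity (9) gives $w_n(a^{(j+1)N})\le N+1$. Hence $1/\tau_n(a)\ge j+1$.

The best universal constant $C$ in the inequality $1/\tau_n(a)\le j+C$ therefore satisfies $1\le C\le3$.
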